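\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Couplings of bridges on manifolds]{Couplings, gradient estimates and Cheeger inequality for diffusion bridges on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
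\keywords{bridges, coupling, gradient estimates, conjugate points, loop space, Cheeger inequality, reciprocal processes.}

\begin{abstract}
We study when the bridges of an elliptic diffusion on a closed manifold depend on their endpoints in a Lipschitz way, as measures on path space. For $1<p<\infty$ this happens in the $p$-Wasserstein distance if and only if the manifold is simply connected. If moreover every geodesic has conjugate points, for instance if the Ricci curvature is positive, then two bridges can be coupled so that, with probability one, their distance at all times is at most a constant multiple of the distance between their endpoints. No such coupling exists if there are arbitrarily long uniformly stable geodesics. The drift is an arbitrary smooth vector field, the constants do not depend on the time horizon, and the influence of the endpoints decays at the optimal exponential rate. We also obtain the equivalent gradient estimates, a Cheeger inequality on the pinned path space, and an almost sure turnpike estimate for Schr\"odinger bridges.
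\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

A lower bound on the Ricci curvature allows one to couple two Brownian motions so that their distance is almost surely controlled by the distance between their starting points \cite{vRS}. Conforti and von Renesse \cite{CvR} found the counterpart of this fact for the bridges of a Langevin dynamics in Euclidean space. They showed that uniform convexity of the potential $\mathscr U=\frac12|\nabla U|^2-\frac12\Delta U$ is equivalent to a gradient estimate in the endpoints, and to an almost sure contractive coupling of bridges. The Riemannian case is mentioned there as future work. The aim of this article is to treat it for closed manifolds. These carry no nonconstant convex function, so a different mechanism has to be found.

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$, let $Z$ be a smooth vector field, and let
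\[
\scrL=\tfrac12\Delta+Z .
\]
Every smooth elliptic diffusion generator on $M$ has this form for a suitable metric. We write $p_t(x,y)$ for the transition density and $\rho$ for the invariant density. The bridge from $x$ to $y$ over $[0,T]$ has law $P^{x,y}_T$ and expectation $E^{x,y}_T$. We fix any $\lambda>0$ such that
\begin{equation}\label{H}
\sup_{t\geq1}\ \sup_{x,y}\ e^{\lambda t}\,|p_t(x,y)-\rho(y)|<\infty. \tag{\textbf{H}}
\end{equation}
Such a $\lambda$ always exists. If $\scrL$ is reversible, one can take its spectral gap.

A \emph{cylinder functional} is a map $F(\omega)=f(\omega_{t_1},\dots,\omega_{t_m})$ with $f$ smooth and $0<t_1<\dots<t_m<T$. We set
\[
|DF|_I=\sum_{t_i\in I}|\nabla_if|,\qquad |DF|=|DF|_{[0,T]} .
\]
For conjugate exponents $1<p\leq\infty$ and $1\leq q<\infty$ we consider two properties.

\medskip\noindent
$(\mathbf G_q)$ \emph{Gradient estimate.} There is a constant $C$ such that for all $T\geq1$, all $x,y\in M$ and all cylinder functionals $F$,
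\begin{align*}
|\nabla_xE^{x,y}_TF|&\leq C\sum_{k\geq0}e^{-\lambda k}\,\big\||DF|_{[k,k+1]}\big\|_{L^q(P^{x,y}_T)},\\
|\nabla_yE^{x,y}_TF|&\leq C\sum_{k\geq0}e^{-\lambda k}\,\big\||DF|_{[T-k-1,T-k]}\big\|_{L^q(P^{x,y}_T)}.
\end{align*}
$(\mathbf C_p)$ \emph{Coupling.} There is a constant $C$ such that for all $T\geq1$ and $x,y,x',y'\in M$ there is a coupling $(X,X')$ of $P^{x,y}_T$ and $P^{x',y'}_T$ with
\[
\Big\|\sup_{|s-t|\leq1}d(X_s,X'_s)\Big\|_{L^p}\leq C\big(e^{-\lambda t}d(x,x')+e^{-\lambda(T-t)}d(y,y')\big)\qquad\forall\, t\in[0,T].
\]

For finite $p$ these properties are purely topological.

\begin{theorem}[Topology, couplings and gradient estimates]\label{thm:top}
Let $1<p<\infty$. The following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is simply connected.
\item The gradient estimate $(\mathbf G_q)$ holds.
\item The coupling property $(\mathbf C_p)$ holds.
\end{enumerate}
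\end{theorem}

The almost sure coupling, $p=\infty$, is governed by the curvature along long geodesics. For a unit speed geodesic $\gamma:[0,\ell]\to M$ and a normal field $J\neq 0$ vanishing at both ends, let $\mathcal I(J)=\int_0^\ell(|J'|^2-\langle R(J,\dot\gamma)\dot\gamma,J\rangle)$ be the index form. Put
\[
\kappa_\ell=\inf_\gamma\,\sup_J\frac{-\mathcal I(J)}{\int_0^\ell|J|^2},\qquad \kappa=\lim_{\ell\to\infty}\kappa_\ell .
\]
The limit exists because $\kappa_\ell$ is nondecreasing and bounded above. By compactness, $\kappa>0$ if and only if every complete geodesic contains a pair of conjugate points. By Myers' argument, $\mathrm{Ric}\geq(n-1)k$ implies $\kappa\geq k$.

\begin{theorem}[Conjugate points and almost sure couplings]\label{thm:as}
The properties $(\mathbf G_1)$ and $(\mathbf C_\infty)$ are equivalent. Moreover:
\begin{enumerate}[(i)]
\item They hold if $M$ is simply connected and $\kappa>0$, in particular if $M$ is simply connected and $\mathrm{Ric}>0$. In this case any two bridges of duration $T\geq1$ admit a coupling with
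\[
\mathbb P\Big(d(X_t,X'_t)\leq C\big(e^{-\lambda t}d(x,x')+e^{-\lambda(T-t)}d(y,y')\big)\quad\forall\, t\in[0,T]\Big)=1 .
\]
\item They fail if $M$ is not simply connected, or if $\kappa<0$.
\end{enumerate}
\end{theorem}

The main difficulty is the cut locus. The bridge has drift $Z+\nabla\log p_{T-t}(\cdot,y)$. Near the cut locus of $y$, the Hessian of $\log p_s(\cdot,y)$ can have positive eigenvalues of order $s^{-2}$, so the synchronous coupling of \cite{CvR} gives no bound. Paths that visit this region late are rare, but an almost sure estimate cannot discard them. We use two ideas. First, the perturbation of an endpoint can be absorbed in \emph{any} time interval on which the path oscillates little. Second, when $\kappa>0$, the paths that oscillate much in a short time satisfy an isoperimetric inequality with a large constant.

The closest earlier results concern functional inequalities on loop spaces for the Cameron--Martin gradient, a subject started by Gross \cite{Gross}. Aida \cite{Aida} proved a weak spectral gap property on simply connected manifolds. Eberle proved local Poincar\'e inequalities by a dyadic decomposition of the bridge \cite{Eb2}, related the gap of discretized loop spaces to the local minima of the energy \cite{Eb3}, and showed that a stable closed geodesic can destroy the spectral gap \cite{Eb1}. Our point of view owes much to his. Chen, Li and Wu \cite{CLW} obtained a weak Poincar\'e inequality with an arbitrarily small exponent when $\mathrm{Ric}>0$. Recently Lin and Wu \cite{LW} proved the logarithmic Sobolev inequality for loops on the round sphere. These are $L^2$ inequalities for fixed endpoints, and they do not provide couplings of different bridges. For unconditioned Langevin dynamics in Euclidean space, Lu \cite{Lu} obtained $W_\infty$ contraction of the one-time marginals without convexity. Like us, he passes from isoperimetry to an $L^1$ gradient estimate and then uses Kuwada's duality \cite{Kuw}. To our knowledge, Theorem \ref{thm:as}(i) is new even for the Brownian bridge of duration one on the round two-sphere.

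We now describe the remaining results. The proofs are in Section 2.

\subsection{A gradient estimate with remainder}
Let $\cD_k$ be the partition of $[0,T]$ into $2^k$ equal closed intervals, and let $\osc_I(\omega)$ be the diameter of $\omega(I)$. A small radius $r>0$, depending only on $M$, is fixed in Section \ref{sec:prel}. We call $I$ \emph{rough} if $\osc_I\geq r$, and we set
\[
R_k=\#\{I\in\cD_k:\ I\text{ is rough}\},\qquad \cR=1+\sum_{k\geq0}R_k .
\]
Both theorems start from the following estimate, which holds on every closed manifold.

\begin{lemma}\label{lem:rem}
For $T\in[1,2]$, all $x,y$ and all cylinder functionals $F$,
\[
|\nabla_xE^{x,y}_TF|+|\nabla_yE^{x,y}_TF|\leq C\,E^{x,y}_T|DF|+C\,E^{x,y}_T\big[\cR\,|F|\big].
\]
\end{lemma}

\subsection{Conjugate points, couplings and gradient estimates}
We comment on the form of the two theorems.

\begin{remark}
\begin{itemize}
\item The rate is optimal. Suppose that $(\mathbf C_p)$ holds with a rate $\lambda'$. Test it on $p_1(\omega_t,z)$ with $y=y'$ and let $T\to\infty$. This gives \eqref{H} with $\lambda'$.
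\item The couplings of Theorem \ref{thm:as} cannot come from a flow. Suppose that the bridges $X^x$ ending at $y$ were defined on one probability space and satisfied the estimate pairwise. Extend $x\mapsto X^x$ by continuity from a countable dense set. Then almost every sample of $(x,t)\mapsto X^x_t$ would contract the closed manifold $M$ to a point, which is impossible.
\item The exponent $p=1$ has to be excluded from Theorem \ref{thm:top}. Subtracting a constant from $F$ in Lemma \ref{lem:rem} gives $|\nabla_xE^{x,y}_1F|\leq C\sup|DF|$. So bridges of duration one are Lipschitz in $W_1$ on every closed manifold.
\item Unlike those of \cite{CvR}, our constants $C$ are neither explicit nor dimension-free. We also do not decide the borderline case $\kappa=0$ in general.
\end{itemize}
\end{remark}

\begin{example}
Nonnegative curvature is not enough for $(\mathbf C_\infty)$. Let $M$ be a convex surface containing a flat cylinder $(\R/2\pi\mathbb Z)\times[-2,2]$. Take $Z=0$, $T=1$, and $x,y$ on the middle circle. Let $A^m_w$ be the set of paths that stay at height at most $w$ in absolute value and wind $m$ times. Then
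\[
p_1(x,y)\,P^{x,y}_1(A^m_w)=c_w\,e^{-(2\pi m+y-x)^2/2},\qquad w=1,2 .
\]
For $x'$ close to $x$, property $(\mathbf C_\infty)$ would give $P^{x',y}_1(A^m_1)\leq P^{x,y}_1(A^m_2)$ for all $m\in\mathbb Z$. This is false if $x'\neq x$.
\end{example}

\subsection{Conjugate points and Cheeger inequality}
The proof of Theorem \ref{thm:as} gives an isoperimetric inequality on the pinned path space, and in particular on the loop space.

\begin{theorem}\label{thm:cheeger}
Let $M$ be simply connected and $\kappa>0$. There is a constant $C$ such that for all $T\geq1$, all $x,y$ and all cylinder functionals $F$,
\[
E^{x,y}_T\big|F-E^{x,y}_TF\big|\leq C\,E^{x,y}_T|DF| .
\]
\end{theorem}

Here $|DF|$ is the gradient norm for the uniform distance $d_\infty$ on paths, which is the one relevant to couplings. We make no claim about the Cameron--Martin gradient.

\subsection{Reciprocal class and contraction estimates}
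For a probability measure $\mu$ on $M\times M$ let $P^\mu_T=\int P^{x,y}_T\mu(dx\,dy)$. These measures form the reciprocal class of $\scrL$. They include the stationary diffusion and all Schr\"odinger bridges. Let $W_p$ denote the Wasserstein distance, taken on path space with respect to $d_\infty$.

\begin{cor}\label{cor:rec}
Let $M$ be simply connected. For $1<p<\infty$ there is a constant $C$ such that
\[
W_p(P^\mu_T,P^\nu_T)\leq C\,W_p(\mu,\nu)\qquad\text{for all }T\geq1\text{ and all }\mu,\nu .
\]
If $\kappa>0$, this holds for $p=\infty$ too, and every $P^\mu_T$ can be coupled with the stationary diffusion $\hat X$ so that almost surely
\[
d(X_t,\hat X_t)\leq C\big(e^{-\lambda t}+e^{-\lambda(T-t)}\big)\qquad\forall\, t\in[0,T].
\]
\end{cor}

The last statement is a pathwise form of the turnpike property. For the entropy of the time marginals of Schr\"odinger bridges, that property goes back to \cite{Con}.

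\subsection*{Some heuristics}
Think of the bridge as a Gibbs measure for the energy of the path, and consider the paths near a geodesic of large speed $v$. Moving $x$ by $\eps$ changes their probability by a factor $e^{\pm\eps v}$. An almost sure coupling must make up for this while moving each path by $O(\eps)$. So this set of paths needs a ratio of perimeter to volume of order at least $v$. Near a stable geodesic the ratio is bounded. When $\kappa>0$, the geodesic has about $v$ unstable directions with disjoint supports. Each contributes $v^{1/2}$, so the ratio is $v^{3/2}$. For finite $p$, rare paths may be moved further, and it is enough that the energy barriers are small compared with the energy. This is what simple connectivity provides.

\section{Proofs of the results}

\subsection{Preliminaries}\label{sec:prel}
The constants $C,c>0$ change from line to line. They never depend on the endpoints, on $T$ or on the test functional. We write $P$ and $E$ when the bridge is clear from the context.

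The time reversal of $P^{x,y}_T$ is the bridge from $y$ to $x$ for $\frac12\Delta-Z+\nabla\log\rho$. This generator has transition density $\rho(y)p_t(y,x)/\rho(x)$ and satisfies \eqref{H}. Hence every statement about initial points has a counterpart for final points.

Fix $r>0$ so small that $20r$ is less than the injectivity and convexity radii. We also require that, for $d(a,b)\leq2r$, the Hessian of $d(a,\cdot)^2$ is at least $1$ on $B(b,10r)$, both covariantly and in normal coordinates at $b$. We use the following known facts, for $0<t\leq2$.
\begin{enumerate}
\item[(K1)] For $d(a,b)\leq20r$ we have $p_t(a,b)=t^{-n/2}\exp(-d(a,b)^2/2t+\theta_t(a,b))$, where $\theta_t$ is bounded in $C^2$ uniformly in $t$ \cite[Thm 1.1]{Lud}.
\item[(K2)] As $t\to0$, $t\log p_t(a,b)\to-d(a,b)^2/2$ uniformly on $M\times M$ \cite{Var,Mol}.
\item[(K3)] $|\nabla\log p_t|\leq C/t$ in both variables. This follows from (K2) and the reverse logarithmic Sobolev bound $|\nabla\log P_tf|^2\leq Ct^{-1}\log(\|f\|_\infty/P_tf)$ for the semigroup \cite[Sec. 2.3]{Wang}.
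\item[(K4)] For the unconditioned diffusion, $\osc_{[0,t]}\geq r/8$ has probability at most $Ce^{-c/t}$.
\item[(K5)] (Parallel coupling \cite{Ken,Cra}, \cite[Sec. 2.3]{Wang}.) Let $Z_s$ be a smooth time-dependent drift with $\langle\nabla_vZ_s,v\rangle\leq C|v|^2$ on $M$. Two diffusions generated by $\frac12\Delta+Z_s$ can be coupled so that $d(X_s,X'_s)\leq e^{C's}d(X_0,X'_0)$. If the bound on $\nabla Z_s$ holds only on a convex ball, the same is true until one of them leaves the ball.
\end{enumerate}
For $T\in[1,2]$, the law of the first half of the bridge has bounded density with respect to the unconditioned law. By (K4) and time reversal,
\begin{equation}\label{eq:tail}
P^{x,y}_T(R_k\geq1)\leq Ce^{-c2^k}.
\end{equation}
Since $R_k\leq2^k$, each moment of $\cR$ is bounded uniformly in $x,y$ and $T\in[1,2]$.

For a $d_\infty$-Lipschitz functional we put $|DF|(\omega)=\lim_{\eps\to0}\Lip(F|_{B(\omega,\eps)})$. This agrees with the previous definition on cylinder functionals. For a Lipschitz function on $M^m$, we write $|\nabla f|_1$ for its local slope in the maximum distance. It equals $\sum_i|\nabla_if|$ wherever $f$ is differentiable. Inequalities for cylinder functionals extend by smoothing to Lipschitz $f$, with this sum in place of $|DF|$. This allows us to truncate.

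We use the cutoffs $\phi_I=\min\{1,(2-\osc_I/r)_+\}$, which are $2/r$-Lipschitz. The \emph{skeleton} of a path along a partition is the vector $z$ of its values at the partition points. Given the skeleton, the pieces of a bridge are independent bridges. We also use two elementary facts. If $E_i$ integrates the $i$-th factor of a product measure, then
\begin{equation}\label{eq:tens}
E|G-EG|\leq\sum_iE|G-E_iG| .
\end{equation}
If $G\geq0$ and $P(G>0)\leq1/2$, then
\begin{equation}\label{eq:half}
EG\leq 2E(G-EG)_-=E|G-EG| .
\end{equation}

\subsection{Proof of Lemma \ref{lem:rem}}
We prove two preparatory lemmas. They say that a bridge behaves like a Euclidean one as long as it oscillates little.

\begin{lemma}\label{lem:calm}
Let $t\leq2$, and let $\eps=d(a,a')+d(b,b')$ be smaller than a suitable constant. There is a coupling $(X,X')$ of $P^{a,b}_t$ and $P^{a',b'}_t$ such that almost surely $d_\infty(X,X')\leq C\eps$ whenever one of the two paths has oscillation at most $2r$.
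\end{lemma}

\begin{proof}
First let $b=b'$. We prove the claim with $3r$ in place of $2r$. If $d(a,b)>5r$, any coupling will do. Otherwise, note that both bridges have drift $Z_s=Z+\nabla\log p_{t-s}(\cdot,b)$. By (K1) and the convexity of $d(\cdot,b)^2$, we have $\nabla Z_s\leq C$ on $B(b,10r)$ for all $s<t$. Use (K5) until one path leaves this ball, and continue independently afterwards. A path of oscillation at most $3r$ stays within $3r$ of $b$. The other path then stays within $4r$ of $b$, so the exit never occurs.

By time reversal the same holds when $a=a'$. In general we glue the two couplings along $P^{a',b}_t$. If one of the outer paths has oscillation at most $2r$, the middle path is $C\eps$-close to it and has oscillation at most $3r$. So it is also $C\eps$-close to the other outer path.
\end{proof}

\begin{lemma}\label{lem:local}
Divide a time interval into pieces of length $h\leq h_0$, where $h_0$ is a small constant. Let $F$ be a Lipschitz functional which vanishes unless every piece has oscillation at most $2r$. Let $z$ be the skeleton and $f(z)=E[F|z]$. Then $f$ is Lipschitz, and for every $z$
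\[
\text{(i)}\ \ |\nabla f|_1(z)\leq C\,E\big[|DF|\,\big|\,z\big],\qquad
\text{(ii)}\ \ E\big[|F-f|\,\big|\,z\big]\leq C\sqrt h\,E\big[|DF|\,\big|\,z\big].
\]
The constants do not depend on the number of pieces.
\end{lemma}

\begin{proof}
(i) Let $z'$ be at a small maximum distance $\eps$ from $z$. Couple the pieces independently by Lemma \ref{lem:calm}. Either $F$ vanishes on both paths, or they are $C\eps$-close. Hence
\[
|f(z')-f(z)|\leq C\eps\,E\big[\Lip(F|_{B(\omega,C\eps)})\,\big|\,z\big],
\]
and (i) follows by dominated convergence.

(ii) Let $d(a,b)\leq2r$, let $s$ be small, and let $\nu\propto p_s(a,\cdot)p_s(\cdot,b)$ be the law of a midpoint. We claim that
\begin{equation}\label{eq:mid}
\nu|g-\nu g|\leq C\sqrt s\,\nu|\nabla g|\qquad\text{for Lipschitz $g$ supported in }\bar B(b,2r).
\end{equation}
By (K1), the restriction of $\nu$ to $B=B(b,10r)$ is $c/s$-strongly log-concave in normal coordinates. Such a measure satisfies the $L^1$ Poincar\'e inequality with constant $C\sqrt s$ \cite{BL}. So there is a number $m$ with $\int_B|g-m|d\nu\leq C\sqrt s\,\nu|\nabla g|$. By (K2), $\nu(B^c)\leq\nu(B\setminus\bar B(b,2r))$ for small $s$. Since $g$ vanishes on both of these sets, $\int_{B^c}|g-m|d\nu\leq\int_B|g-m|d\nu$. This proves \eqref{eq:mid}.

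Now work conditionally on $z$. Let $f_j$ be the conditional expectation of $F$ given the skeleton obtained by bisecting all pieces $j$ times. Then $f_0=f$ and $f_j\to F$ in $L^1$. Given the $j$-th skeleton, the new midpoints are independent. As a function of any one of them, $f_{j+1}$ either vanishes identically or satisfies the assumptions of \eqref{eq:mid}. By \eqref{eq:tens}, and by (i) for the finer partition,
\[
E|f_{j+1}-f_j|\leq C\sqrt{2^{-j}h}\,E|\nabla f_{j+1}|_1\leq C\sqrt{2^{-j}h}\,E|DF| .
\]
Summing over $j$ gives (ii).
\end{proof}

We record a consequence for later use. Let $T\in[1,2]$ and $T2^{-k}\leq h_0$. Put $\chi=\min_{I\in\cD_k}\phi_I$, and let $F_k$ be the conditional expectation of $\chi F$ given the skeleton along $\cD_k$. On the open set $\{R_k=0\}$ we have $\chi=1$. Lemma \ref{lem:local} applied to $\chi F$ therefore gives
\begin{equation}\label{eq:reduce}
\begin{aligned}
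E|F-F_k|&\leq C2^{-k/2}E|DF|+C\,E[|F|;R_k\geq1],\\
E|\nabla F_k|_1&\leq C\,E|DF|+C\,E[|F|;R_k\geq1].
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:rem}]
By time reversal it is enough to treat $\nabla_x$. Fix $y$ and put $u_G(x)=p_T(x,y)E^{x,y}_TG$. Let $I=[s,t]$, and let $G$ be a Lipschitz functional which vanishes unless $\osc_I\leq2r$. We claim that $u_G$ is Lipschitz, with local slope
\begin{equation}\label{eq:one}
|\nabla u_G|(x)\leq C\,E^{x,y}_T\big[|DG|+|I|^{-1}|G|\big].
\end{equation}
The measure $p_T(x,y)P^{x,y}_T$ can be built as follows. Take $w$ from the measure $p_{T-t}(w,y)dw$, which is $\delta_y$ if $t=T$. Run the unconditioned diffusion from $x$ on $[0,s]$, a bridge from $X_s$ to $w$ on $I$, and a bridge from $w$ to $y$ on $[t,T]$. Finally, weight the path by $p_{|I|}(X_s,w)$.

Do the same for a point $x'$ at a distance $\eps\ll|I|$ from $x$. Use the same $w$ and the same last piece. Couple the first pieces by (K5) and the pieces on $I$ by Lemma \ref{lem:calm}. By (K3), the ratio of the two weights is $1+O(\eps/|I|)$. Either $G$ vanishes on both paths, or they are $C\eps$-close. Hence
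\[
|u_G(x')-u_G(x)|\leq C\eps\,E^{x,y}_T\Big[\Lip(G|_{B(\omega,C\eps)})+|I|^{-1}\sup_{B(\omega,C\eps)}|G|\Big],
\]
which gives \eqref{eq:one}.

Next we construct a partition of unity. Put $\psi_{[0,T]}=\phi_{[0,T]}$. For a dyadic interval $I$ with parent $\hat I$, put $\psi_I=\phi_I-\phi_{\hat I}\geq0$. Then
\[
\sum_{k\leq m}2^{-k}\sum_{I\in\cD_k}\psi_I=2^{-m}\sum_{I\in\cD_m}\phi_I .
\]
The right side is at most $1$, and it equals $1$ when $R_m=0$. Both $\psi_I$ and $|D\psi_I|$ vanish unless $\hat I$ is rough. We apply \eqref{eq:one} to each term of the series $u_F=\sum_k2^{-k}\sum_{I\in\cD_k}u_{\psi_IF}$. The terms of level $k\geq1$ have total slope at most
\[
C\,E\Big[2^{-k}\sum_{I\in\cD_k}\psi_I\,|DF|+R_{k-1}|F|\Big].
\]
By \eqref{eq:tail}, the Lipschitz constants of the tails of the series tend to zero. So the slopes can be summed, and $|\nabla u_F|\leq CE|DF|+CE[\cR|F|]$. Since $1/p_T$ and $\nabla\log p_T$ are bounded, the lemma follows.
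\end{proof}

\subsection{Equivalence of couplings and gradient estimates}
Here we reduce both properties to bounded horizons.

\begin{prop}\label{prop:equiv}
Let $1\leq q<\infty$. Each of $(\mathbf G_q)$ and $(\mathbf C_p)$ is equivalent to
\begin{equation}\label{eq:Lq}
|\nabla_xE^{x,y}_TF|+|\nabla_yE^{x,y}_TF|\leq C\,\big\||DF|\big\|_{L^q(P^{x,y}_T)}\qquad\text{for all }T\in[1,2],\ x,\ y,\ F .
\end{equation}
\end{prop}

The first lemma is Kuwada's duality argument \cite{Kuw}, in the form that we need.

\begin{lemma}\label{lem:dual}
Let $(\mu_s)_{s\in[0,1]}$ be probability measures on $M^m$ with jointly smooth densities, and let $w_1,\dots,w_m>0$. Suppose that $|\frac d{ds}\mu_s(f)|\leq L\,\|\sum_iw_i|\nabla_if|\,\|_{L^q(\mu_s)}$ for all smooth $f$. Then $W_p(\mu_0,\mu_1)\leq L$ for the distance $\varrho(z,z')=\max_id(z_i,z'_i)/w_i$.
\end{lemma}

\begin{proof}
Let $q>1$. The distance $\varrho$ is geodesic. For Lipschitz $f$, the Hopf--Lax function $f_s(z)=\min_{z'}\{f(z')+\varrho(z,z')^p/(ps^{p-1})\}$ is therefore Lipschitz in $(s,z)$ and satisfies $\partial_sf_s+g_s^q/q\leq0$ almost everywhere, where $g_s=\sum_iw_i|\nabla_if_s|$. By Young's inequality,
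\[
\frac d{ds}\mu_s(f_s)\leq-\frac1q\|g_s\|_q^q+L\|g_s\|_q\leq\frac{L^p}p .
\]
Integrating and using Kantorovich duality gives the claim. If $q=1$, the assumption holds with the same $L$ for every $q>1$, and we let $p\to\infty$.
\end{proof}

The second lemma treats the skeleton of a long bridge. It needs no assumption on $M$.

\begin{lemma}\label{lem:chain}
Let $\tau\in[1,2]$ and $T=N\tau$, and put $z_i=\omega_{i\tau}$. For smooth $f(z_1,\dots,z_{N-1})$,
\[
|\nabla_xE^{x,y}_Tf|\leq C\sum_ie^{-\lambda i\tau}E|\nabla_if|,\qquad E|f-Ef|\leq C\,E|\nabla f|_1 ,
\]
where $C$ does not depend on $N$ or $\tau$.
\end{lemma}

\begin{proof}
For $t\geq1$ we have $c\leq p_t\leq C$. So the law of $z_k$, conditioned on any of the other $z_i$, has density bounded above and below. It therefore satisfies the $L^1$ Poincar\'e inequality on $M$ with a uniform constant. Put $G_k=\nabla_x\log p_{k\tau}(x,z_k)$. From
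\[
\nabla_xp_t(x,z)=\int\nabla_xp_1(x,w)\big(p_{t-1}(w,z)-\rho(z)\big)dw
\]
and \eqref{H} we get $|G_k|\leq Ce^{-\lambda k\tau}$. Moreover $\nabla_xEf=\Cov(f,G_1)$ and $E[G_1|z_k,z_{k+1},\dots]=G_k$.

Let $B_N\geq1$ be the least constant such that both endpoint gradients of $Ef$ are at most $B_NE|\nabla f|_1$, for all skeletons with at most $N$ steps. It is finite by the Poincar\'e inequality on $M^{N-1}$. For a skeleton with more than $m$ and at most $N$ steps, let $u(x,z_m)=E[f|z_m]$. Then
\[
\nabla_xEf=E\nabla_xu+\Cov(u,G_m).
\]
Given $z_m$, the two parts of the skeleton are independent. Hence $E|\nabla_xu|\leq B_mE|\nabla f|_1$, and $E|u-Eu|\leq CE|\nabla_{z_m}u|\leq CB_NE|\nabla f|_1$. Together with time reversal, this gives $B_N\leq B_m+Ce^{-\lambda m}B_N$. Fixing $m$ large shows that $\sup_NB_N<\infty$.

Now let $f_k=E[f|z_k,z_{k+1},\dots]$, so that $f_1=f$ and $f_N=Ef$. The point $z_k$ is the final point of the bridge over $[0,k\tau]$. Hence
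\begin{equation}\label{eq:incr}
E|f_k-f_{k+1}|\leq C\,E|\nabla_kf_k|\leq C\sum_{i\leq k}E|\nabla_if| .
\end{equation}
Since $\nabla_xEf=\sum_kE[(f_k-f_{k+1})G_k]$, the first claim follows by summing a geometric series. Its time reversal improves the right side of \eqref{eq:incr} to $C\sum_{i\leq k}e^{-\lambda(k-i)}E|\nabla_if|$. Summing this over $k$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
Clearly $(\mathbf G_q)$ implies \eqref{eq:Lq}. So does $(\mathbf C_p)$, by H\"older's inequality and the bound $|F(X')-F(X)|\leq|DF|(X)\,d_\infty(X,X')+C_F\,d_\infty(X,X')^{p\wedge2}$.

Assume \eqref{eq:Lq}. Write $T=N\tau$ with $\tau\in[1,2]$, and let $f=E[F|z_0,\dots,z_N]$. Applying \eqref{eq:Lq} to the pieces adjacent to $z_i$, and then Jensen's inequality, we get
\begin{equation}\label{eq:block}
E|\nabla_if|\leq C\,\big\||DF|_{[(i-1)\tau,(i+1)\tau]}\big\|_q,\qquad0\leq i\leq N .
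\end{equation}
Together with Lemma \ref{lem:chain} and time reversal, this gives $(\mathbf G_q)$.

To prove $(\mathbf C_p)$, consider first a bridge of duration $\tau$. Move its endpoints along minimizing geodesics, and apply Lemma \ref{lem:dual} with $w_i=1$ to its values on a dyadic grid. Extend the resulting couplings to the whole paths. As the grid is refined they form a tight family, and any limit point shows that
\begin{equation}\label{eq:Wlocal}
W_p(P^{a,b}_\tau,P^{a',b'}_\tau)\leq C\big(d(a,a')+d(b,b')\big).
\end{equation}
The couplings satisfying this bound form a nonempty compact set, with closed graph in the endpoints. So one of them can be selected measurably.

Next apply Lemma \ref{lem:dual} to the estimate of Lemma \ref{lem:chain}, with $q=1$ and $w_i=e^{-\lambda i\tau}$. Do the same for the final point, and glue. We obtain a coupling of the two skeletons with
\[
d(z_i,z'_i)\leq C\big(e^{-\lambda i\tau}d(x,x')+e^{-\lambda(T-i\tau)}d(y,y')\big)\qquad\text{for all $i$, almost surely}.
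\]
Filling in the pieces independently by \eqref{eq:Wlocal} gives $(\mathbf C_p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}
For $z=(z_0,\dots,z_K)\in M^{K+1}$ let
\[
S(z)=\frac12\sum_{i=1}^Kd(z_{i-1},z_i)^2 .
\]
If $z_i=\gamma(i)$ for a path $\gamma:[0,K]\to M$, then $S(z)$ is at most the energy $\frac12\int|\dot\gamma|^2$.

Simple connectivity enters only through the next lemma. Its first step adapts the way paths are shortened by Nabutovsky and Rotman \cite{NR}. Its second step is the argument of Holley, Kusuoka and Stroock \cite{HKS}.

\begin{lemma}\label{lem:barrier}
Let $M$ be simply connected and $\eta>0$. For every large $K$, and then every small $h$, the following holds uniformly in $a,b$. The law $\nu$ of $(\omega_h,\dots,\omega_{(K-1)h})$ under $P^{a,b}_{Kh}$ satisfies, for all Lipschitz $g$,
\[
\nu|g-\nu g|\leq e^{\eta/h}\,\nu|\nabla g|_1+e^{-1/h}\|g\|_\infty .
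\]
\end{lemma}

\begin{proof}
We may assume $\eta<1/10$, and it is enough to prove the claim with $7\eta$ in place of $\eta$. Throughout, $z_0=a$ and $z_K=b$.

\emph{Step 1: there is a point $z^*$ to which every $z$ with $S(z)\leq2$ can be joined by a continuous curve in $\{S\leq S(z)+\eta\}$.}

Let $L=2\diam M$. There is $\Lambda\geq L$ such that any two $L$-Lipschitz paths $[0,1]\to M$ with the same ends are homotopic, with fixed ends, through $\Lambda$-Lipschitz paths. Indeed, the loops formed by such pairs are a compact family, and each bounds a Lipschitz disc. Two of them at uniform distance less than $r$ are joined by a uniformly Lipschitz annulus, by geodesic interpolation. So finitely many discs suffice.

Let $\gamma:[0,K]\to M$ be a polygon of minimizing geodesics through $z$. Its energy is $S(z)$. Start from the constant path at $a$, and repeat the following for $i=0,\dots,K-1$. Given a minimizing geodesic from $a$ to $z_i$, gradually append $\gamma|_{[i,i+1]}$, rescaling the domain linearly to $[0,1]$. Then deform the result into a minimizing geodesic from $a$ to $z_{i+1}$. In the last stage, use a geodesic from $a$ to $b$ chosen independently of $z$.

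This produces a continuous family $(\sigma_u)_{u\in[0,1]}$ of $\Lambda$-Lipschitz paths from $a$ to $\gamma(v_u)$, where $v_u$ increases continuously from $0$ to $K$. Define
\[
\Gamma_u(t)=\begin{cases}\sigma_u(t/\sqrt K),&0\leq t\leq\sqrt K,\\[2pt]
\gamma\Big(\max\Big\{v_u,\dfrac{t-\sqrt K}{1-K^{-1/2}}\Big\}\Big),&\sqrt K\leq t\leq K.\end{cases}
\]
For large $K$, the energy of $\Gamma_u$ is at most $\Lambda^2K^{-1/2}+S(z)/(1-K^{-1/2})\leq S(z)+\eta$. The path $\Gamma_0$ is joined to $\gamma$, under the same bound, by shrinking its initial waiting time. The path $\Gamma_1$ does not depend on $z$. Evaluating these paths at the integers proves Step 1.

\emph{Step 2.} Take $K$ so large that also $L^2/K\leq\eta$. By (K2), for small $h$ the density of $\nu$ lies between $e^{-(S+\eta)/h}$ and $e^{-(S-2\eta)/h}$. Cover $M^{K-1}$ by finitely many small open balls $O_i$, on each of which $S$ oscillates by at most $\eta$ for all $a,b$. Let $g_*$ be the volume average of $g$ over a ball containing $z^*$.

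Suppose that $O_i$ meets $\{S\leq2\}$. By Step 1, it is linked to that ball by a chain of overlapping balls on which $S\leq\inf_{O_i}S+3\eta$. The $L^1$ Poincar\'e inequalities of these balls give $\int_{O_i}|g-g_*|\,dz\leq C\int_{\text{chain}}|\nabla g|_1\,dz$, where $C$ depends only on the cover. Therefore
\[
\int_{O_i}|g-g_*|\,d\nu\leq Ce^{6\eta/h}\,\nu|\nabla g|_1 .
\]
We sum over $i$ and use $\nu(S>2)\leq Ce^{-(2-2\eta)/h}$. For small $h$ this gives the claim.
\end{proof}

The next lemma is a weak Poincar\'e inequality in the sense of \cite{RW}, but in $L^1$.

\begin{lemma}\label{lem:weak}
Let $M$ be simply connected and $\alpha>0$. For $T\in[1,2]$, $s\in(0,1]$ and all cylinder functionals $F$,
\[
E|F-EF|\leq C_\alpha\,s^{-\alpha}E|DF|+s\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $f$ be a Lipschitz function of a skeleton of mesh $h$, and let $\bar f$ be its conditional expectation given a coarser skeleton. The blocks of points between the coarse points are conditionally independent. Suppose that their laws satisfy $\nu|g-\nu g|\leq A\nu|\nabla g|_1+\eps\|g\|_\infty$ with $A\geq1$.

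The derivative of $\bar f$ in a coarse point is the conditional expectation of the derivative of $f$, plus one covariance for each adjacent block. This is the covariance of $f$ with a term $\nabla\log p_h$ that depends only on that block. By (K3) it is at most $C/h$ times the conditional expectation of $|f-E_{\mathrm{block}}f|$. There are at most $2/h$ blocks, so with \eqref{eq:tens} we get
\begin{equation}\label{eq:step}
E|f-\bar f|+E|\nabla\bar f|_1\leq\frac Ch\Big(A\,E|\nabla f|_1+\frac\eps h\|f\|_\infty\Big).
\end{equation}

From $\cD_i$ to $\cD_{i-1}$ each block is a single point. By (K3), the logarithm of its density oscillates by at most $C2^i$. So \eqref{eq:step} holds with $A=e^{C2^i}$ and $\eps=0$. Iterating, every Lipschitz function $g$ of the skeleton along $\cD_j$ satisfies
\begin{equation}\label{eq:crude}
E|g-Eg|\leq e^{C_12^j}E|\nabla g|_1 .
\end{equation}

Given $\eta$, let $K\geq C_1/\eta$ be a power of two as in Lemma \ref{lem:barrier}. Let $k$ be large and $2^j=2^k/K$. We pass from $F$ to $F_k$ by \eqref{eq:reduce} and \eqref{eq:tail}. We pass from $\cD_k$ to $\cD_j$ by \eqref{eq:step} and Lemma \ref{lem:barrier}, with $h=T2^{-k}$. Then we apply \eqref{eq:crude}. The result is
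\[
E|F-EF|\leq e^{3\eta2^k}\big(E|DF|+e^{-c2^k}\|F\|_\infty\big)\qquad\text{for }k\geq k(\eta),
\]
where $c$ does not depend on $\eta$. Take $\eta\leq c\min\{1,\alpha\}/12$, and choose the least $k\geq k(\eta)$ with $e^{-c2^{k-1}}\leq s$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The equivalence $(ii)\Leftrightarrow(iii)$ is contained in Proposition \ref{prop:equiv}.

$(i)\Rightarrow(ii)$. We verify \eqref{eq:Lq}. We may assume that $F$ has median $0$ and $\||DF|\|_q\leq1$. Let $G$ be $F_+$ or $F_-$, and put $a_i=P(G>2^i)$ for $i\geq0$. If $a_{i+1}>0$, apply \eqref{eq:half} and Lemma \ref{lem:weak} to $(G-2^i)_+\wedge2^i$, with $s=a_{i+1}/2$ and $\alpha=1/(2p)$. By H\"older's inequality,
\[
a_{i+1}^{1+\alpha}\leq C2^{-i}a_i^{1/p}.
\]
Let $\beta=1/(1-\alpha)>1$ and $b_i=2^{\beta i}a_i$. Then $b_{i+1}^{1+\alpha}\leq Cb_i^{1/p}$ and $b_0\leq1$, so $b_i\leq C$ for all $i$. Hence $\|F\|_{\beta'}\leq C$ for any fixed $\beta'\in(1,\beta)$. All moments of $\cR$ are bounded, so $E[\cR|F|]\leq C$. Lemma \ref{lem:rem} now gives \eqref{eq:Lq}.

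$(iii)\Rightarrow(i)$. Let $\tilde p_t$ be the transition density on the universal cover $\tilde M$. The ratio $m(\tilde x,\tilde y)=\tilde p_1(\tilde x,\tilde y)/p_1(x,y)$ is the probability that the bridge of duration one, lifted from $\tilde x$, ends at $\tilde y$. Let $d(\tilde x,\tilde x')=\eps<r$. Two paths from $x$ and $x'$ to $y$ at uniform distance less than $r$ have lifts with the same final point. By $(\mathbf C_p)$ and Markov's inequality,
\[
|m(\tilde x,\tilde y)-m(\tilde x',\tilde y)|\leq C\eps^p .
\]
Since $p>1$, the function $m$ does not depend on $\tilde x$. Hence $m(\tilde x,g\tilde y)=m(g^{-1}\tilde x,\tilde y)=m(\tilde x,\tilde y)$ for every deck transformation $g$. These probabilities sum to one. So the deck group is finite and $\tilde M$ is closed.

We also have $\tilde p_1(g\tilde x,\cdot)=\tilde p_1(\tilde x,\cdot)$. Thus the lifted semigroup satisfies $\tilde P_tf(g\tilde x)=\tilde P_tf(\tilde x)$ for continuous $f$ and $t\geq1$. The semigroup is analytic, so this holds for all $t>0$. Letting $t\to0$ gives $g\tilde x=\tilde x$. Therefore $M$ is simply connected.
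\end{proof}

\subsection{Proof of Theorem \ref{thm:as}(i) and Theorem \ref{thm:cheeger}}
In this subsection $\kappa>0$, and we fix $\ell$ with $\kappa_\ell>0$. We prove three preparatory lemmas. The first uses the fact that long geodesics are not local minima of the energy.

\begin{lemma}\label{lem:saddle}
Let $\delta>0$, $K\geq2$ and $K\delta\geq\ell$. Let $\mathcal K$ be the set of $z\in M^{K+1}$ with $\delta\leq\max_id(z_{i-1},z_i)\leq2r$. For small $h$, all $a,b$ and all Lipschitz $g\geq0$ supported in $\mathcal K$, the skeleton $z_i=\omega_{ih}$ satisfies
\[
E^{a,b}_{Kh}\,g\leq C\sqrt h\,E^{a,b}_{Kh}|\nabla g|_1 .
\]
\end{lemma}

\begin{proof}
The function $S$ is smooth near $\mathcal K$. Suppose that its gradient in the interior variables $z_1,\dots,z_{K-1}$ vanishes at $z\in\mathcal K$. Then the $z_i$ are equally spaced on an unbroken geodesic of length at least $K\delta\geq\ell$. This geodesic has a variation with fixed ends along which the energy has negative second derivative. The value of $S$ on the sampled variation is at most the energy, with equality at the geodesic. So $S$ has negative second derivative in some interior direction.

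Consequently $\mathcal K$ is covered by finitely many coordinate boxes with the following property. One coordinate moves only the interior variables, and the derivatives in that coordinate satisfy either $|S'|\geq c$ or $S''\leq-c$ on the whole box. Put $V=S'/\sqrt{S'^2+h}$. Then $|V|\leq1$, and for small $h$
\[
-e^{S/h}\big(Ve^{-S/h}\big)'=\frac{S'^2}{h\sqrt{S'^2+h}}-\frac{hS''}{(S'^2+h)^{3/2}}\geq\frac{c}{\sqrt h}.
\]
This is clear if $|S'|\geq c$. If $S''\leq-c$, both terms are nonnegative; use the first where $S'^2\geq h$ and the second elsewhere. Integration by parts gives
\[
\int Ge^{-S/h}\leq C\sqrt h\int|G'|e^{-S/h}
\]
for Lipschitz $G\geq0$ with compact support in the box. Here we integrate over the interior variables only.

Take a smooth partition of unity on $\mathcal K$ subordinate to the boxes. Let $G$ be the product of $g$, a member of this partition, the volume density and $\exp\sum_i\theta_h(z_{i-1},z_i)$. Summing over the boxes and using (K1), we find $Eg\leq C\sqrt h\,(E|\nabla g|_1+Eg)$. For small $h$ the last term is absorbed.
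\end{proof}

A \emph{window} is a union of $K$ consecutive intervals of equal length. We write $\fm$ for the largest oscillation of the path on these intervals, and we call the window \emph{critical} if $r/2\leq\fm\leq r$.

\begin{lemma}\label{lem:window}
There is $K$ such that for small $h$, all $a,b$ and all Lipschitz functionals $F$ of the window $[0,Kh]$,
\[
E^{a,b}_{Kh}\big[|F|;\ r/2\leq\fm\leq r\big]\leq C\sqrt h\,E^{a,b}_{Kh}|DF|+Ch^{3/2}E^{a,b}_{Kh}|F| .
\]
\end{lemma}

\begin{proof}
Applying (K4) to the two halves of a bridge gives
\[
P^{u,v}_h(\osc\geq r/4)\leq Ce^{-c/h}\,\frac{\sup p_{h/2}}{p_h(u,v)} .
\]
By (K2) there is $\delta\in(0,r)$ such that the right side tends to zero as $h\to0$, uniformly for $d(u,v)\leq2\delta$. Fix $K\geq\max\{2,\ell/\delta\}$.

We first show that
\begin{equation}\label{eq:dirichlet}
EG\leq C\sqrt h\,E|DG|\qquad\text{if $G\geq0$ is Lipschitz and vanishes unless }r/4\leq\fm\leq2r .
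\end{equation}
Let $g=E[G|z]$. Let $\zeta(z)\in[0,1]$ be a Lipschitz function of $\max_id(z_{i-1},z_i)$ which equals $0$ below $\delta$ and $1$ above $2\delta$. Where $\zeta<1$, we have $P(G>0|z)\leq1/2$ for small $h$. So \eqref{eq:half} and Lemma \ref{lem:local}(ii) give
\[
E[(1-\zeta)g]\leq C\sqrt h\,E|DG| .
\]
The function $\zeta g$ is supported in $\mathcal K$. So Lemma \ref{lem:saddle} and Lemma \ref{lem:local}(i) give
\[
E[\zeta g]\leq C\sqrt h\,(E|DG|+Eg).
\]
Adding the two bounds and absorbing the last term proves \eqref{eq:dirichlet}.

Choose Lipschitz functions $\chi_1,\chi_2,\chi_3$ of $\fm$ with values in $[0,1]$ and support in $(r/4,2r)$. We require that $\chi_1=1$ on $[r/2,r]$, and that $\chi_{i+1}=1$ near the support of $\chi_i$. Put $\chi_4=1$. By \eqref{eq:dirichlet},
\[
E[\chi_i|F|]\leq C\sqrt h\,\big(E|DF|+E[\chi_{i+1}|F|]\big),\qquad i=1,2,3 .
\]
Combining these three inequalities gives the lemma.
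\end{proof}

The third lemma controls the remainder in Lemma \ref{lem:rem}.

\begin{lemma}\label{lem:key}
For $T\in[1,2]$, $k\geq0$ and all cylinder functionals $F$,
\[
E\big[R_k|F|\big]\leq C2^{-k/2}\big(E|DF|+E|F|\big).
\]
\end{lemma}

\begin{proof}
Since $R_k\leq2^k$, we may assume that $k$ is large. For $j>k$, let $N_j$ be the number of critical windows made of intervals of $\cD_j$. Apply Lemma \ref{lem:window} to each window of this level, conditionally on the path outside it. There are at most $2^j$ windows, and each time is interior to at most $K$ of them. Therefore
\begin{equation}\label{eq:Nj}
E\big[N_j|F|\big]\leq C2^{-j/2}\big(E|DF|+E|F|\big).
\end{equation}

We claim that near every rough interval there is a critical window of a finer level. Let $I\in\cD_k$ be rough. One of its halves has oscillation at least $r/2$. Choose a window of level $k+1$ containing that half. Either this window is critical, or it contains a rough interval of $\cD_{k+1}$. In the second case we repeat the step with that interval. The procedure stops, because the path is uniformly continuous.

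Successive windows intersect, and their lengths are $K|I|/2,\ K|I|/4,\dots$ So the final critical window lies in the $K|I|$-neighbourhood of $I$. A given window can thus be reached from at most $2K+2$ intervals of $\cD_k$. Hence
\[
R_k\leq(2K+2)\sum_{j>k}N_j ,
\]
and we conclude by summing \eqref{eq:Nj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}(i) and Theorem \ref{thm:cheeger}]
The equivalence of $(\mathbf G_1)$ and $(\mathbf C_\infty)$ is contained in Proposition \ref{prop:equiv}. Let $M$ be simply connected, and first let $T\in[1,2]$.

For a Lipschitz cylinder functional $G\geq0$ put $\|G\|_{1,1}=EG+E|DG|$. By \eqref{eq:reduce} and Lemma \ref{lem:key}, we can fix $k$ such that
\[
E|G-G_k|\leq\tfrac14\|G\|_{1,1},\qquad EG_k+E|\nabla G_k|_1\leq C\|G\|_{1,1}.
\]
The skeleton along $\cD_k$ has a density on $M^{2^k-1}$ that is bounded above and below. The Sobolev inequality on this manifold gives $\|G_k\|_\beta\leq C\|G\|_{1,1}$ for some $\beta>1$. Hence
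\[
EG\leq\Big(\tfrac14+C\,P(G>0)^{1-1/\beta}\Big)\|G\|_{1,1}.
\]
So there is $\eps\in(0,1)$ such that
\begin{equation}\label{eq:small}
P(G>0)\leq\eps\quad\Longrightarrow\quad EG\leq E|DG| .
\end{equation}

Now suppose only that $P(G>0)\leq1/2$, and normalize $EG=1$. By Markov's inequality, \eqref{eq:small} applies to $(G-1/\eps)_+$. To $G\wedge(1/\eps)$ we apply \eqref{eq:half} and Lemma \ref{lem:weak} with $s=\eps/2$. Adding the results gives $1\leq CE|DG|+1/2$. Thus $EG\leq CE|DG|$. Let $m$ be a median of $F$ and take $G=(F-m)_\pm$. We obtain
\begin{equation}\label{eq:ch}
E|F-m|\leq C\,E|DF| .
\end{equation}

By Lemma \ref{lem:key} and \eqref{eq:ch}, we have $E[\cR|F-m|]\leq CE|DF|$. Lemma \ref{lem:rem} applied to $F-m$ now gives \eqref{eq:Lq} with $q=1$. By Proposition \ref{prop:equiv}, this proves Theorem \ref{thm:as}(i).

Finally, let $T=N\tau\geq1$ with $\tau\in[1,2]$, and let $f=E[F|\omega_\tau,\omega_{2\tau},\dots]$. By \eqref{eq:tens} and \eqref{eq:ch} on each piece, $E|F-f|\leq CE|DF|$. By Lemma \ref{lem:chain} and \eqref{eq:block}, $E|f-Ef|\leq CE|DF|$. This proves Theorem \ref{thm:cheeger}.
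\end{proof}

\subsection{Proof of Theorem \ref{thm:as}(ii)}
\begin{proof}
Since $(\mathbf C_\infty)$ implies $(\mathbf C_2)$, it fails if $M$ is not simply connected. Now let $\kappa<0$. For every $N$ there is a unit speed geodesic $\gamma$ of length $Nr$ with $\mathcal I(J)\geq\frac{|\kappa|}2\int|J|^2$ for all normal fields vanishing at the ends. Let $x,y$ be its ends. Take $T=1$ and $z_i=\omega_{i/N}$. We show that a tube around $\gamma$ has a bounded ratio of perimeter to volume. All constants below are independent of $N$.

\emph{The tube.} Identify the normal spaces of $\gamma$ with $\R^{n-1}$ by parallel transport, and write
\[
z_i=\exp_{\gamma(ir+s_i)}(u_i),\qquad v_i=s_i-s_{i-1},
\]
where $s_i$ and $u_i$ vanish for $i=0,N$. For a small constant $w$, let $\cT$ be the convex set $\{|u_i|\leq w,\ |v_i|\leq w\ \forall i\}$. These Fermi coordinates are local diffeomorphisms with uniform bounds. By induction on $i$, the map $(s,u)\mapsto z$ is therefore injective on $\cT$. By (K1), the law $\bar P$ of the skeleton conditioned on $\cT$ has density proportional to $e^{-NS+\Theta}$, where, after dropping a constant,
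\[
S=\frac12\sum_iv_i^2+\sum_iQ_i,\qquad\Theta=\sum_i\Theta_i .
\]
Here $Q_i$ and $\Theta_i$ depend only on $(s_{i-1},u_{i-1},s_i,u_i)$. They are uniformly bounded in $C^3$ and $C^1$ respectively. By the first variation formula, $Q_i$ and its $u$-gradient vanish at $u=0$.

Let $H=H(s)$ be the $u$-Hessian of $S$ at $u=0$. It is block tridiagonal. By the second variation formula,
\[
\langle Hu,u\rangle=\sum_i(r+v_i)\,\mathcal I_i(J)\geq r\,\mathcal I(J)-Cw\sum_i|u_i|^2\geq c\sum_i|u_i|^2
\]
for small $w$. Here $J$ is the broken Jacobi field with values $u_i$, and $\mathcal I_i$ is the index form of the $i$-th segment. In particular, $S$ is comparable on $\cT$ to $\Sigma=\sum_i(v_i^2+|u_i|^2)$.

\emph{Concentration inside the tube.} If a vector field $Y$ points weakly outward on $\partial\cT$, the divergence theorem gives
\begin{equation}\label{eq:div}
N\,\bar E[YS]\leq\bar E[\operatorname{div}Y+Y\Theta].
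\end{equation}
Fix $i$. With Agmon's weights $\chi_j=e^{-\eps|i-j|}$, put $\Phi=\sum_j\chi_j^2|u_j|^2$ and $Y=\Phi^k\sum_j\chi_j^2\,u_j\cdot\partial_{u_j}$. For small $\eps$ and $w$,
\[
YS\geq\Phi^k\big(\langle H\chi u,\chi u\rangle-C(\eps+w)\Phi\big)\geq c\,\Phi^{k+1},\qquad\operatorname{div}Y+Y\Theta\leq C_k\Phi^k .
\]
By \eqref{eq:div} and induction on $k$,
\begin{equation}\label{eq:u}
\bar E|u_i|^{2k}\leq\bar E\,\Phi^k\leq C_kN^{-k}.
\end{equation}

Next let $\xi=v_i-v_{i+1}$. The field $Y=\xi^3\partial_{s_i}$ points outward, and $\partial_{s_i}S=\xi+O(\sum_{|j-i|\leq1}|u_j|^2)$. By \eqref{eq:div}, \eqref{eq:u} and H\"older's inequality, $N\|\xi\|_4^4\leq6\|\xi\|_4^2+C\|\xi\|_4^3$. Hence
\begin{equation}\label{eq:v}
\bar E(v_i-v_{i+1})^4\leq CN^{-2}.
\end{equation}

Finally, $|\Theta|\leq CN$. Since $\cT$ is convex, contains $0$ and has dimension at most $nN$, a dilation shows that $\int_\cT e^{-cN\Sigma/2}\leq C^N\int_\cT e^{-CN\Sigma}$. Therefore
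\begin{equation}\label{eq:Sigma}
\bar P(\Sigma>\Lambda)\leq C^Ne^{-cN\Lambda/2},
\end{equation}
which tends to zero for a large constant $\Lambda$.

By \eqref{eq:u}, \eqref{eq:v} and a union bound, $\max_i|u_i|$ and $\max_i|v_i-v_{i+1}|$ tend to zero in probability. If the second maximum is small and some $|v_i|$ exceeds $w/2$, then many consecutive $|v_j|$ exceed $w/4$, which forces $\Sigma>\Lambda$. By \eqref{eq:Sigma}, we conclude that $\bar P(\frac12\cT)\to1$.

\emph{Conclusion.} Let $F\in[0,1]$ be a fixed Lipschitz function of $\max_i(|u_i|\vee|v_i|)$ which equals $1$ on $\frac12\cT$ and $0$ outside $\frac34\cT$. Extend it by zero to all skeletons. It is a Lipschitz cylinder functional with $|DF|\leq C\mathbf 1_\cT$. For large $N$,
\[
E|DF|\leq C\,P(\cT)\leq2C\,EF .
\]
On the other hand,
\[
\nabla_xEF=E\big[F\big(\nabla_x\log p_{1/N}(x,z_1)-\nabla_x\log p_1(x,y)\big)\big].
\]
By (K1), $\nabla_x\log p_{1/N}(x,z_1)=N\exp_x^{-1}z_1+O(1)$ on $\cT$. The component of $\exp_x^{-1}z_1$ along $\dot\gamma(0)$ is at least $r/2$. So $|\nabla_xEF|\geq(Nr/2-C)\,EF$. Since $EF>0$, this contradicts $(\mathbf G_1)$ for large $N$.
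\end{proof}

\subsection{Proof of Corollary \ref{cor:rec}}
\begin{proof}
Sum the estimate in $(\mathbf C_p)$ over the integers $t\in[0,T]$. This gives
\[
\|d_\infty(X,X')\|_{L^p}\leq C\big(d(x,x')+d(y,y')\big),
\]
with $C$ independent of $T$. Select the couplings measurably, as after \eqref{eq:Wlocal}, and integrate them against an optimal coupling of $\mu$ and $\nu$. By Theorems \ref{thm:top} and \ref{thm:as}, this proves the Wasserstein bounds. For the last claim, take $\nu(dx\,dy)=\rho(x)p_T(x,y)\,dx\,dy$, use the couplings of Theorem \ref{thm:as}(i), and bound the distances between the endpoints by $\diam M$.
\end{proof}

\end{document}
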